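\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\fb}{\mathsf{feedback}}
\newcommand{\FB}{\mathsf{FB}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\Sink}{\mathsf{Sink}}
\newcommand{\Switch}{\mathsf{Switch}}
\newcommand{\Arb}{\mathsf{Arb}}
\newcommand{\In}{\mathsf{I}}
\newcommand{\Out}{\mathsf{O}}
\newcommand{\net}{\mathsf{net}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\Par}{\mathbin{|||}}

\title{Exact Determinacy of Hierarchical Block Diagram Translations\\ and the Cost of Removing Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hierarchical block diagram can be translated in many ways into an algebra with serial, parallel, and feedback composition. Preoteasa, Dragomir, and Tripakis proved that all terms produced by one nondeterministic algorithm are equivalent. They also proved that feedback can be avoided for deterministic diagrams without algebraic loops.

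We give necessary and sufficient conditions for an arbitrary term to be a correct translation of an arbitrary diagram, both in the abstract algebra and for constructive functions. The earlier determinacy theorems are special cases. We use the second condition to extend feedbackless translation to algebraic loops, and to determine its cost. There are diagrams with $n$ blocks that have a translation of size $n$ with $\tau=\Theta(n)$ feedback operators, but whose smallest translation with $(1-\delta)\tau$ feedback operators has size $\Theta(\delta^2n\tau)$. The same argument answers a question of Eppstein on non-adaptive shortest path algorithms.
\end{abstract}

\section{Introduction}

Tools such as Simulink describe embedded systems by \emph{hierarchical block diagrams} (HBDs). One way to reason about an HBD is to translate it into a term built from its blocks by serial, parallel, and feedback composition~\cite{DPT}. A translator has many choices, and the meaning of its result should not depend on them.

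Preoteasa, Dragomir, and Tripakis~\cite{PDT} established this property, called \emph{determinacy}, for a nondeterministic translation algorithm. Their main theorem says that every term the algorithm can produce is equivalent to a reference term, in every model of sixteen axioms. A separate proof treats a \emph{feedbackless} strategy, which copies blocks instead of using feedback. It requires the diagram to be deterministic and free of algebraic loops. Unifying the two proofs, and extending the translator to algebraic loops, are listed there as future work.

These theorems concern particular algorithms. They do not say which other terms are correct, or how small a correct term can be. The second question matters because feedback makes terms harder to simplify~\cite{DPT}, while removing it makes them larger. We answer the first question in general and the second in the worst case.

Our contributions are as follows.
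\begin{enumerate}
\item We characterize all correct translations of every diagram (Theorem~\ref{thm:main}). In the abstract algebra, a term is correct exactly when merging duplicate deterministic blocks turns it into the diagram. For constructive functions, it is correct exactly when it reproduces every dependency path that repeats no wire.
\item We obtain the determinacy of both algorithms of~\cite{PDT} from one corollary, which also permits copying in diagrams that have loops (Corollary~\ref{cor:old}).
\item We give a translation algorithm that is determinate for constructive functions on all diagrams. If $\tau$ wires are needed to break the loops of a diagram with $n$ blocks, it can use any number $k\le\tau$ of feedback operators, including none, and at most $n(\tau-k+1)$ blocks (Theorem~\ref{thm:alg}).
\item We exhibit diagrams for which the optimal size with $(1-\delta)\tau$ feedback operators lies between $\delta^2n\tau/200$ and $128\,\delta^2n\tau$ (Theorem~\ref{thm:cost}). Without feedback, quadratic size is unavoidable even if blocks have at most two inputs and two outputs (Corollary~\ref{cor:two}).
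\end{enumerate}
Blocks are opaque throughout: a translation must work whatever they compute. Unlike the proofs in~\cite{PDT}, ours have not been checked by a theorem prover.

\section{Related Work}

The algebra of~\cite{PDT} is close to flownomials~\cite{Stefanescu} and to traced monoidal categories~\cite{JSV}. Terms of such algebras correspond to graphs~\cite{Stefanescu,Hasegawa}, and we use the recent formulation of Ghica and Kaye~\cite{GK}. Merging duplicate nodes is standard in term graph rewriting~\cite{Plump}. The first half of Theorem~\ref{thm:main} is a fairly direct combination of these two ideas. The equivalences in its second half do not follow from the axioms.

Unrolling a loop until a least fixpoint is reached goes back at least to Malik~\cite{Malik}. Edwards and Lee~\cite{EL} construct static schedules for block diagrams with instantaneous feedback, and Ghica, Kaye, and Sprunger~\cite{GKS} use unrolling as an equation between circuits. Our algorithm uses the same idea, but may retain some feedback. Kuncak and Leino~\cite{KL} prove that a monotone Boolean system is solved by the tree expansion in which a repeated function symbol is replaced by $\bot$. The sufficiency of our path condition extends their theorem to all terms, with sharing and feedback. We also prove its necessity.

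The closest lower bounds concern words that contain many sequences as subsequences. Kleitman and Kwiatkowski~\cite{KK} show that containing all permutations of $n$ letters requires length $(1-o(1))n^2$. This corresponds to a diagram with quadratically many connections. A non-adaptive relaxation algorithm for shortest paths is correct exactly when it contains every simple path from the source~\cite{Eppstein,HK}, a condition analogous to ours. For graphs with $n$ vertices and $m$ edges, Eppstein~\cite{Eppstein} proves a lower bound of $\Omega(mn/\log n)$, and asks whether it can be improved when $m=O(n)$. Hu and Kozma~\cite{HK} find the optimal constant for complete graphs and prove hardness results. Eppstein's logarithm comes from a routing network. We count Euler tours of an expander instead, and remove it (Corollary~\ref{cor:bf}). We know of no earlier lower bound of this kind that allows feedback operators.

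\section{Preliminaries}

\subsection{The Algebra of HBDs}

Elements of the algebra have a list of input types and a list of output types. The constants $\Id$, $\Split$, $\Sink$, and $\Switch$ pass on, duplicate, discard, and exchange values. The operations are serial composition $S\comp T$, parallel composition $S\parallel T$, and $\fb(S)$, which connects the first output of $S$ to its first input.

A \emph{model} is a structure satisfying the sixteen axioms of~\cite[\S5.2]{PDT}. In standard terminology, it is a strict traced symmetric monoidal category in which $\Split$ and $\Sink$ give commutative comonoids compatible with $\parallel$. The trace over a list of types is iterated feedback. An element $S$ is \emph{deterministic} if
\[
\Split\comp(S\parallel S)=S\comp\Split .
\]
The element $\Arb=\fb(\Split)$ has no input and outputs an unknown value. We treat it as a constant, and do not count it as a feedback operator.

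\subsection{Constructive Functions}

For a set $V$, let $V^\bot=V\cup\{\bot\}$, where $a\le b$ means $a=\bot$ or $a=b$. A \emph{constructive function} is a monotone function between finite products of such sets. Constructive functions form a model~\cite[Theorem~1]{PDT}. In it, feedback takes the least fixpoint in the first coordinate, and $\Arb$ outputs $\bot$.

\subsection{Diagrams and Translations}

A \emph{diagram} $D$ is a list of distinct block symbols $A_1,\ldots,A_n$. A block $A$ \emph{reads} a list $\In(A)$ of distinct wires and \emph{writes} a list $\Out(A)$ of distinct wires. Each wire has at most one writer and may have several readers. The \emph{inputs} of $D$ are the wires that are read but not written. Its \emph{outputs} are those written but not read. Hierarchy is handled level by level, as in~\cite{PDT}.

A \emph{loop} is a cyclic sequence of wires in which the writer of each wire reads the next. We write $\tau(D)$ for the least size of a set of wires that meets every loop.

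A translator must work for all choices of wire types, so we give each wire its own formal type. A \emph{term} is a well-typed expression over the constants, the operations, and the blocks. Blocks may be repeated or omitted. The \emph{size} of a term is its number of block occurrences. An \emph{interpretation} in a model assigns a type to each wire and an element of the corresponding type to each block.

\begin{definition}
A \emph{translation} of $D$ is a term whose input and output lists are the inputs and outputs of $D$. It is \emph{correct} in an interpretation if it has the same value as the reference term $\FB(A_1\Par\cdots\Par A_n)$ of~\cite{PDT}. That term places the blocks in parallel and joins equally named ports by splits and feedback.
\end{definition}

We fix an order of the inputs and outputs, and reorder by switches when necessary. Equality of translations is then the io-equivalence of~\cite{PDT}.

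\section{Overview of the Correctness Conditions}

Suppose that $F$ reads $u,y$ and writes $x$, while $G$ reads $x$ and writes $y,o$. The input is $u$, the output is $o$, and $x,y$ form a loop. The reference term has size two and uses feedback. We will see that feedback cannot be avoided in the abstract algebra.

For constructive functions it can. Write $G_y$ and $G_o$ for the components of $G$, and compare
\[
t_1=G_o(F(u,\bot)),\qquad t_2=G_o(F(u,G_y(\bot))).
\]
Following dependencies backwards from $o$, without repeating a wire, gives the maximal paths $o,x,u$ and $o,x,y$. Both can be followed in $t_2$, and Theorem~\ref{thm:main} will show that $t_2$ is correct. In $t_1$ the second path meets $\bot$. This gives a counterexample: let $y$ be a constant, let $x$ copy $y$, and let $o$ copy $x$.

Thus removing the feedback forces the blocks $G,F,G$ to appear in this order. In a large diagram, each path forces a subsequence of blocks. Our lower bound shows that a short term cannot contain all of them.

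\section{Nets of Terms}

\begin{definition}
A \emph{net} consists of finitely many \emph{nodes}, labeled by wires, and \emph{occurrences}, labeled by blocks, together with lists of input nodes and output nodes. An occurrence of $A$ has a \emph{source} node labeled $w$ for each $w\in\In(A)$, and \emph{drives} a node labeled $w$ for each $w\in\Out(A)$. Each position of the input list also drives its node. A node has at most one driver, and is \emph{undriven} if it has none.
\end{definition}

Every term $t$ has a net $\net(t)$. A block gives one occurrence, with separate input and output nodes. The constants $\Id,\Split,\Sink,\Switch$ have only input nodes, which the output list repeats, omits, or permutes as appropriate. Parallel composition is disjoint union. Serial composition identifies the outputs of the first net with the inputs of the second. Feedback identifies the first output with the first input, and removes these two positions from the lists. In particular, $\net(\Arb)$ is one undriven output node.

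The net of the reference term has one node per wire and one occurrence per block. We call it $N_D$.

\begin{theorem}[Ghica and Kaye~\cite{GK}]\label{thm:coh}
Nets up to isomorphism form a model. Terms with isomorphic nets are equal in every interpretation in every model.
\end{theorem}

Nets are called partial left-monogamous cospans in~\cite{GK}. The theorem is written there for one sort, with a remark that it extends to several. Sorts play no role in the first assertion. We use the second only for nets without undriven nodes. In such a net each node has its type forced by its driver, so a one-sorted derivation is also a typed derivation.

The next two lemmas relate feedback to the order of occurrences.

\begin{lemma}\label{lem:realize}
Let the occurrences of a net $N$ be linearly ordered. Let $K$ be the set of nodes that are driven by an occurrence $\alpha$ and are a source of some $\beta\le\alpha$. Then $N$ is the net of a term with $|K|$ feedback operators, which can be constructed in polynomial time.
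\end{lemma}
\begin{proof}
Start with one additional input for each node of $K$, the inputs of $N$, and one $\Arb$ for each undriven node. Process the occurrences in order. For each, use splits and switches to copy its sources, taking nodes of $K$ from the additional inputs. Apply its block in parallel with identities. Finally, output the computed nodes of $K$ followed by the outputs of $N$, discard the rest, and apply feedback $|K|$ times.
\end{proof}

\begin{lemma}\label{lem:order}
Let $S$ be the set of wires whose types are fed back by the feedback operators of $t$. If an occurrence $\alpha$ drives a source of $\beta$ whose label is not in $S$, then $\alpha$ is written strictly to the left of $\beta$ in $t$.
\end{lemma}
\begin{proof}
Use induction on $t$. Blocks and constants have no such connections, and parallel composition creates none. In $t_1\comp t_2$, the identified nodes of $t_2$ are inputs and so are not driven by occurrences of $t_2$. Hence every new connection goes from $t_1$ to $t_2$. Feedback identifies only nodes with a label in $S$.
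\end{proof}

\section{Exact Determinacy of Translations}

\subsection{Merging Deterministic Blocks}

\begin{definition}
Let $\Delta$ be a set of blocks. A \emph{$\Delta$-merge} takes two occurrences of the same block of $\Delta$ that have the same sources. It identifies the two occurrences, and the corresponding nodes that they drive.
\end{definition}

A merge changes neither the number of undriven nodes nor the set of blocks that occur.

\begin{lemma}\label{lem:merge}
Suppose that a $\Delta$-merge turns $\net(t)$ into $\net(t')$, and that these nets have no undriven nodes. Then $t=t'$ in every interpretation in which the blocks of $\Delta$ are deterministic.
\end{lemma}
\begin{proof}
Let $A$ be the merged block. Delete its two occurrences from $\net(t)$. Prepend the nodes they drove to the input list, and their common sources to the output list. By Lemma~\ref{lem:realize}, the result is the net of a term $R$. Put
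\[
C[X]=\fb^{|\In(A)|}\big((X\parallel\Id)\comp R\big).
\]
Then $C[\Split\comp(A\parallel A)]$ has the net of $t$, and $C[A\comp\Split]$ has the net of $t'$. These two terms are equal because $A$ is deterministic. Theorem~\ref{thm:coh} gives $t=t'$.
\end{proof}

\subsection{Lifting Dependency Paths}

\begin{definition}
A \emph{dependency path} of $D$ is a sequence of wires $w_0,\ldots,w_k$ such that $w_0$ is an output and the writer of $w_i$ reads $w_{i+1}$ for each $i<k$. It is \emph{simple} if its wires are distinct.

In the net of a translation, let $p_0$ be the output node for $w_0$. If an occurrence drives $p_i$, let $p_{i+1}$ be its source for $w_{i+1}$. The path \emph{lifts} if $p_0,\ldots,p_k$ all exist and are driven.
\end{definition}

Given a constructive interpretation and input values, a net defines one equation per node. An input node equals its input value. A node driven by an occurrence equals the appropriate component of the block function, applied to the sources. An undriven node $p$ has the equation $p=p$.

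\begin{lemma}\label{lem:lfp}
The value of $t$ is given by the output nodes in the least solution of the equations of $\net(t)$.
\end{lemma}
\begin{proof}
Beki\'c's theorem~\cite{Bekic} says that a least simultaneous fixpoint can be computed by solving for some unknowns as functions of the others, and then solving for the others. Use induction on $t$. Blocks, constants, and parallel composition are immediate. For serial composition, solve the first system and then the second. Feedback turns the first input $p$ into an unknown with equation $p=q$, where $q$ is the first output. Solve for the other nodes as functions of $p$, and then for $p$. By induction, this is the definition of constructive feedback.
\end{proof}

\subsection{The Determinacy Theorem}

\begin{theorem}\label{thm:main}
Let $D$ be any diagram and $t$ any translation of $D$.
\begin{enumerate}
\item Let $\Delta$ be a set of blocks. Then $t$ is correct in every model, under every interpretation making the blocks of $\Delta$ deterministic, if and only if $\Delta$-merges turn $\net(t)$ into $N_D$.
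\item The term $t$ is correct in every constructive interpretation if and only if every simple dependency path of $D$ lifts to $\net(t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1, sufficiency.} Since $N_D$ has no undriven nodes, no net in the sequence of merges has any. Each is the net of a term by Lemma~\ref{lem:realize}. Apply Lemma~\ref{lem:merge} at every step, and Theorem~\ref{thm:coh} at the end.

\emph{Part 1, necessity.} Let $\approx$ be the equivalence on nets generated by isomorphisms and $\Delta$-merges. The three operations only take disjoint unions and identify nodes. A merge in an argument is therefore also a merge in the result, and $\approx$ is a congruence. Thus nets modulo $\approx$ form a model. Interpret each block by its own net. For $A\in\Delta$, one merge turns the net of $\Split\comp(A\parallel A)$ into that of $A\comp\Split$, so $A$ is deterministic. Correctness of $t$ in this interpretation gives $\net(t)\approx N_D$.

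Merging terminates, because it removes occurrences. If two different merges apply, each remains applicable after the other, and both orders give the same quotient. Hence every $\approx$-class has a unique irreducible net up to isomorphism. As $N_D$ is irreducible, $\net(t)$ reduces to it.

\emph{Part 2, sufficiency.} Fix an interpretation and input values. Let $x^*$ and $y$ be the least solutions for $N_D$ and $\net(t)$. Giving each node labeled $w$ the value $x^*_w$ solves the equations of $\net(t)$. Therefore
\begin{equation}\label{eq:below}
y_p\le x^*_w\qquad\text{for every node $p$ labeled $w$.}
\end{equation}
Let $x^0\le x^1\le\cdots$ be obtained by iterating the equations of $N_D$ from $\bot$. Each coordinate changes at most once, so this sequence reaches $x^*$. The \emph{rank} of $w$ is the least $j$ with $x^j_w\ne\bot$, or $\infty$ if there is none. For finite rank $j$ we have $x^j_w=x^*_w$.

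Consider a dependency path $w_0,\ldots,w_k$ whose ranks are finite and strictly decreasing. It is simple, so it lifts to nodes $p_0,\ldots,p_k$. We prove $y_{p_k}=x^*_{w_k}$ by induction on the rank $j$ of $w_k$.

If $w_k$ is an input, then $p_k$ is its input node and the claim holds. Otherwise an occurrence drives $p_k$. Let $q$ be any of its sources, labeled $u$. If $u$ has rank less than $j$, apply the induction hypothesis to the path extended by $u$, which gives $y_q=x^*_u$. If not, then $x^{j-1}_u=\bot$. In both cases $y_q\ge x^{j-1}_u$. Monotonicity gives $y_{p_k}\ge x^j_{w_k}=x^*_{w_k}$, and \eqref{eq:below} gives equality.

Taking $k=0$ settles the outputs of finite rank. Those of infinite rank are $\bot$ in both solutions, by \eqref{eq:below}. Lemma~\ref{lem:lfp} now shows that $t$ is correct.

\emph{Part 2, necessity.} Let $w_0,\ldots,w_k$ be a simple dependency path. Give every wire the domain $\{\bot,\top\}$. For $i<k$, let the writer of $w_i$ copy its input $w_{i+1}$ to $w_i$. Let $w_k$ be $\top$, as a constant block output or as an input value. Let all other block outputs and inputs be $\bot$. This is well defined because the $w_i$ are distinct.

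The diagram outputs $\top$ on $w_0$, so correctness gives $y_{p_0}=\top$. A node with value $\top$ is driven. If $i<k$ and $y_{p_i}=\top$, its driver is an occurrence that copies $p_{i+1}$, so $y_{p_{i+1}}=\top$. By induction the path lifts.
\end{proof}

\subsection{Consequences for the Abstract Algebra}

\begin{corollary}\label{cor:old}
Let $t$ be a translation whose net has no undriven node and contains every block. Suppose that each repeated block is deterministic and writes no wire of a loop. Then $t$ is correct, in any model.
\end{corollary}
\begin{proof}
If there are repeated blocks, one of them reads from no repeated block, since otherwise they would form a loop. Each wire that it reads labels exactly one node. Its occurrences therefore have the same sources and can be merged. Continue until every block occurs once. Then each wire labels exactly one node, so the net is $N_D$. Apply Theorem~\ref{thm:main}(1).
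\end{proof}

This contains Theorems~3 and~6 of~\cite{PDT}, the determinacy results for the two algorithms given there. Indeed, their named compositions use a general switch $[x\leadsto y]$ only when all variables of $y$ occur in $x$, so they introduce no $\Arb$. By induction, every output of every intermediate term is driven by an occurrence. Feedback therefore creates no undriven node. The first algorithm uses each block exactly once. The feedbackless algorithm uses each block at least once, and assumes deterministic blocks and no loops.

\begin{corollary}\label{cor:tau}
For any $\Delta$, the least number of feedback operators in a translation satisfying Theorem~\ref{thm:main}(1) is $\tau(D)$.
\end{corollary}
\begin{proof}
The net of such a translation contains every block and has no undriven node. Suppose that a loop avoids the set $S$ of Lemma~\ref{lem:order}. Starting at an occurrence of one of its writers, follow sources around the loop. This continues forever and moves strictly left in the term, which is impossible. Hence $|S|\ge\tau(D)$.

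Conversely, choose $\tau(D)$ wires that meet all loops. Order the blocks so that each other wire is written before it is read, and apply Lemma~\ref{lem:realize} to $N_D$.
\end{proof}

\subsection{Checking a Translation}

The first condition of Theorem~\ref{thm:main} can be checked in polynomial time, by merging as long as possible. The second is harder. Like one of the reductions of Hu and Kozma~\cite{HK}, our proof uses disjoint paths.

\begin{theorem}
Deciding whether a translation is correct in all constructive interpretations is coNP-complete.
\end{theorem}
\begin{proof}
A simple path that does not lift certifies incorrectness. For hardness, take a digraph with distinct vertices $s_1,t_1,s_2,t_2$. Deciding whether it has vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$ is NP-complete~\cite{FHW}. Add vertices $o,e,f$ and arcs $o\to s_1$, $t_1\to e\to s_2$, and $t_2\to f$. Delete the vertices not reachable from $o$. We may assume that $e$ and $f$ remain, as otherwise the answer is no.

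Make each vertex a wire. Give each wire except $f$ its own writer, which reads its out-neighbors. This diagram has the single input $f$ and the single output $o$.

Take two copies of $N_D$. Use the input and output of the first, and leave $f$ undriven in the second. Let the writer of $e$ in the first copy read $s_2$ from the second. Lemma~\ref{lem:realize} gives a translation with this net. A simple path from $o$ fails to lift exactly when it passes through $e$ and later reaches $f$. Such a path exists exactly when the two disjoint paths do.
\end{proof}

\section{A Translation Algorithm for Diagrams with Algebraic Loops}

By Corollary~\ref{cor:tau}, the axioms alone never allow fewer than $\tau(D)$ feedback operators. For constructive functions, the following nondeterministic algorithm allows any number.

\medskip
\noindent\textbf{Algorithm 1} (input: a diagram $D$).
\begin{enumerate}
\item Choose an order of the blocks and divide it into consecutive \emph{segments}. Call a wire \emph{backward} if some reader is not later than its writer.
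\item Choose a set $K$ of backward wires. It must contain every wire that is read in a segment earlier than that of its writer.
\item For each segment $X$, let $r_X$ be the number of backward wires outside $K$ that are written in $X$. Create occurrences $A^0,\ldots,A^{r_X}$ of each $A\in X$. Call $A^{r_X}$ \emph{final}.
\item Choose the source of $A^j$ for a wire $w$ as follows. If $w$ is an input of $D$, use its input node. Otherwise let $B$ be its writer.
\begin{enumerate}
\item If $w\in K$, or $B$ is in an earlier segment, take $w$ from the final occurrence of $B$.
\item Otherwise $B$ is in the segment of $A$. If $w$ is not backward, take it from $B^j$. If it is backward, take it from $B^{j-1}$ when $j>0$, and use an undriven node when $j=0$.
\end{enumerate}
\item Take the outputs from final occurrences. Order the occurrences by segment, then by superscript, then by block. Return the term of Lemma~\ref{lem:realize}.
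\end{enumerate}

\begin{definition}
Let $\size_k(D)$ be the least size of a translation of $D$ that has at most $k$ feedback operators and is correct in all constructive interpretations.
\end{definition}

\begin{theorem}\label{thm:alg}
For every diagram $D$, all results of Algorithm~1 are correct, and hence equal, in every constructive interpretation. A result has at most $|K|$ feedback operators and size $\sum_X|X|(r_X+1)$. In particular, if $D$ has $n$ blocks, then
\[
\size_k(D)\le n\,(\tau(D)-k+1)\qquad\text{for }k=0,1,\ldots,\tau(D).
\]
\end{theorem}
\begin{proof}
The lift of a simple dependency path starts at a final occurrence, and is at a final occurrence whenever it enters a segment $X$ or uses rule (a). Under rule (b), its superscript decreases only at a backward wire outside $K$ written in $X$. Reaching an undriven node would take $r_X+1$ such wires, and there are only $r_X$. Hence the path lifts, and Theorem~\ref{thm:main}(2) applies.

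In the order of step~5, only the final copies of wires in $K$ can fail to be written before they are read. This bounds the number of feedback operators. For the last claim, choose an order with $\tau(D)$ backward wires, use one segment, and put $k$ of these wires in $K$.
\end{proof}

\section{The Cost of Removing Feedback}

\subsection{Words Containing Euler Tours}

An \emph{$(n,d,\lambda)$-graph} is a simple $d$-regular graph on $n$ vertices, with $d\ge1$, whose adjacency matrix can be written as
\begin{equation}\label{eq:spec}
M=\frac dn J+E,\qquad\|E\|\le\lambda .
\end{equation}
Here $J$ is the all-ones matrix and the norm is the operator norm. By Friedman's theorem~\cite{Friedman}, such graphs exist with $\lambda\le3\sqrt d$ for every even $d\ge4$ and all sufficiently large $n$.

In this section $0<\delta\le1$, and $H$ is an $(n,d,\lambda)$-graph with
\[
\lambda\le\delta d/100 .
\]
For fixed $\delta$, any even $d\ge(300/\delta)^2$ will do. The graph $H$ is connected because $\lambda<d$. It has an eigenvalue at most $-1$, so $\lambda\ge1$ and $\delta n>\delta d\ge100$.

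We regard each edge as two opposite \emph{arcs}. An \emph{Euler tour} of a connected subgraph is a closed walk $v_0,\ldots,v_\ell=v_0$ that uses each of its arcs once. A word \emph{contains} the tour if $v_1\cdots v_{\ell-1}$ is a subsequence of the word, not necessarily contiguous.

\begin{lemma}\label{lem:euler}
Let $C$ be a connected subgraph of $H$ with $\ell$ arcs and average degree at least $\delta d/2$. Fix an arc $a$ of $C$. A word of length at most $\ell\lfloor\delta n/100\rfloor$ contains at most a fraction $(24/25)^\ell$ of the Euler tours of $C$ that begin with $a$.
\end{lemma}
\begin{proof}
We first count the tours. Let $d_v\ge1$ be the degree of $v$ in $C$. By the BEST theorem~\cite{BEST}, the number of tours beginning with $a$ is $\prod_v(d_v-1)!$ times a number of spanning arborescences, which is at least one. For integers $x\ge1$, the inequalities $x!\ge(x/e)^x$ and $x\le2^x$ give $(x-1)!\ge(x/6)^x$. Since $\sum_vd_v=\ell$, convexity of $x\log x$ shows that the number of tours is at least
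\begin{equation}\label{eq:many}
\prod_v(d_v/6)^{d_v}\ \ge\ \Big(\frac{\ell}{6\,|V(C)|}\Big)^{\ell}\ \ge\ (\delta d/12)^\ell .
\end{equation}

We next count the tours contained in the word, using the standard estimate for expander walks confined to small sets~\cite{HLW}. Put $b=\lfloor\delta n/100\rfloor\ge1$. Cut the word into $\ell$ consecutive pieces of length at most $b$, with letter sets $W_1,\ldots,W_\ell$. For each contained tour there are indices $j_1\le\cdots\le j_{\ell-1}$ with $v_i\in W_{j_i}$. The number of such index sequences is $\binom{2\ell-2}{\ell-1}\le4^\ell$.

Fix one of them, and let $z$ be the tail of $a$. Let $P_i$ be the coordinate projection onto $W_{j_i}$ for $0<i<\ell$, and let $P_0=P_\ell$ project onto $\{z\}$. The closed walks of $H$ from $z$ that pass through these sets are counted by the $(z,z)$ entry of
\[
(P_0MP_1)(P_1MP_2)\cdots(P_{\ell-1}MP_\ell).
\]
Each projection has rank at most $b$, so $\|P_{i-1}JP_i\|\le b$. By \eqref{eq:spec}, each factor has norm at most $db/n+\lambda\le\delta d/50$. The word therefore contains at most $4^\ell(\delta d/50)^\ell$ tours. Dividing by \eqref{eq:many} gives $(24/25)^\ell$.
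\end{proof}

\subsection{A Tight Tradeoff between Feedback and Size}

Let $D_H$ have one block for each vertex of $H$. For each arc $(u,v)$ it has a wire written by $u$ and read by $v$. One vertex $r$ also writes an output $o$. Each wire has at most one reader, so $D_H$ is a valid input to the first algorithm of~\cite{PDT}.

Every edge gives a loop of two wires, and these loops are disjoint. In any order of the blocks, exactly one wire per edge is backward. Hence $\tau(D_H)=dn/2$.

\begin{theorem}\label{thm:cost}
With $\tau=\tau(D_H)$, we have $\size_\tau(D_H)\le n$, whereas
\[
\frac{\delta^2n\tau}{200}\ \le\ \size_{(1-\delta)\tau}(D_H)\ \le\ 128\,\delta^2n\tau .
\]
\end{theorem}
\begin{proof}
The first claim follows from Theorem~\ref{thm:alg}.

\emph{Lower bound.} Let $t$ be correct and have at most $(1-\delta)\tau$ feedback operators. Let $S$ be as in Lemma~\ref{lem:order}, and delete from $H$ every edge that has an arc in $S$. At least $\delta\tau$ edges, and thus $\delta dn$ arcs, remain.

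Call a component of the remaining graph \emph{dense} if its average degree is at least $\delta d/2$. The other components together have at most $\delta dn/2$ arcs. So the dense components together have at least $\delta dn/2=\delta\tau$ arcs.

Fix a dense component $C$ with $\ell_C$ arcs. Let $\omega_C$ be the word listing, from left to right, the occurrences in $t$ of blocks of $C$. Choose a shortest path in $H$ from $C$ to $r$, and let $z\in C$ be its first vertex. This path uses no arc of $C$. Fix an arc $a$ of $C$ leaving $z$.

Take any Euler tour $v_0,\ldots,v_{\ell_C}$ of $C$ beginning with $a$. List its arcs, then the arcs of the path to $r$, and then $o$. The reverse of this list is a simple dependency path, which lifts by Theorem~\ref{thm:main}(2). Let $\alpha_i$ be the occurrence of $v_i$ that drives the lifted node for $(v_i,v_{i+1})$. For $0<i<\ell_C$, the occurrence $\alpha_{i-1}$ drives a source of $\alpha_i$ whose label is outside $S$. By Lemma~\ref{lem:order}, the $\alpha_i$ appear in strictly increasing order in $t$.

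Thus $\omega_C$ contains every Euler tour of $C$ that begins with $a$. Lemma~\ref{lem:euler} gives
\[
|\omega_C|>\ell_C\lfloor\delta n/100\rfloor\ge\ell_C\,\delta n/200 .
\]
Different components have different blocks. Summing over the dense components shows that $t$ has size at least $\delta\tau\cdot\delta n/200$.

\emph{Upper bound.} If $\delta>1/8$, Theorem~\ref{thm:alg} with $k=0$ gives size at most $2n\tau\le128\,\delta^2n\tau$.

Otherwise put $q=\lfloor1/(2\delta)\rfloor\ge3/(8\delta)$. Run Algorithm~1 with $q$ segments whose sizes differ by at most one. Each has at most $n/q+1\le3\delta n$ blocks. Let $K$ consist of the wires going from a later segment to an earlier one.

By \eqref{eq:spec}, the number of arcs inside a segment $X$ differs from $d|X|^2/n$ by at most $\lambda|X|$. The total number of arcs inside segments is therefore at least $dn/q-\lambda n\ge\delta dn$. So at least $\delta\tau$ edges lie inside segments. The set $K$ has one wire for each other edge, which gives $|K|\le(1-\delta)\tau$.

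Finally, $r_X$ is the number of edges inside $X$, so
\[
r_X\le\tfrac12\big(9\delta^2dn+3\lambda\delta n\big)\le10\,\delta^2\tau .
\]
As $\delta^2\tau\ge1$, the result has size at most $11\,\delta^2n\tau$.
\end{proof}

For fixed $\delta$ and $d$, saving a fraction $\delta$ of the feedback operators thus raises the optimal size from linear to quadratic.

\subsection{Two Consequences}

Fix $\delta=1$ and a constant $d$ for which the graphs $H$ exist. Let $m=dn$ be the number of arcs.

\begin{corollary}\label{cor:two}
Among diagrams with at most $N$ blocks, each with at most two inputs and two outputs, the largest value of $\size_0$ is $\Theta(N^2)$.
\end{corollary}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:alg}, since $\tau\le2N$.

For the lower bound, replace each block $v$ of $D_H$ by a grid of blocks, with one row per wire read by $v$ and one column per wire written by $v$. Each cell sends a wire to the next cell in its row and to the next cell in its column, when these exist. An incoming wire is read by the first cell of its row. An outgoing wire is written by the last cell of its column. There are $d^2n+d$ cells.

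Take an Euler tour of $H$ starting at $r$, followed by $o$. Route each passage through a vertex along the row of the incoming wire and then along the column of the outgoing wire. Different passages use different rows and different columns. In reverse, this route is therefore a simple dependency path.

In a correct translation without feedback, replace each occurrence of a cell by its vertex. By Theorem~\ref{thm:main}(2) and Lemma~\ref{lem:order}, the resulting word contains the tour. Lemma~\ref{lem:euler} with $C=H$ shows that its length exceeds $m\lfloor n/100\rfloor=\Omega(n^2)$.
\end{proof}

A \emph{non-adaptive relaxation algorithm} for single-source shortest paths chooses a sequence of edges without seeing the weights. Tentative distances start at $0$ for the source and $\infty$ elsewhere. Each chosen edge $(x,y)$ replaces the tentative distance of $y$ by its minimum with that of $x$ plus the edge weight. The next result answers Eppstein's question about sparse graphs~\cite{Eppstein}, and matches the Bellman--Ford upper bound.

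\begin{corollary}\label{cor:bf}
There are digraphs of bounded degree with $m$ vertices, for arbitrarily large $m$, on which every non-adaptive relaxation algorithm needs $\Omega(m^2)$ steps. This holds also for randomized algorithms with constant success probability.
\end{corollary}
\begin{proof}
Take the arcs of $H$ as vertices, with an edge labeled $v$ from each arc $(u,v)$ to each arc $(v,w)$. Fix a source $a$. An Euler tour of $H$ beginning with $a$ gives a Hamiltonian path whose edges have labels $v_1,\ldots,v_{m-1}$.

Choose the tour uniformly at random. Give its path weight $0$, and all other edges weight $1$. The last vertex receives distance $0$ only if the edges of the path are relaxed in order. In that case the labels of the relaxation sequence contain the tour. By Lemma~\ref{lem:euler}, a sequence of at most $m\lfloor n/100\rfloor$ steps succeeds with probability at most $(24/25)^m$. Averaging over the algorithm's random choices gives a fixed weighting with the same bound.
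\end{proof}

\section{Conclusions and Future Work}

We characterized the correct translations of a block diagram, independently of the algorithm that produces them. In the abstract algebra, the determinacy theorems of~\cite{PDT} follow from a single condition, and $\tau(D)$ feedback operators are necessary. For constructive functions, feedback can be removed from every diagram. On expander diagrams we determined the cost of removing a fraction of it, up to an absolute constant.

Several questions remain. Our lower bounds do not apply to translators that inspect the functions computed by the blocks. We do not know the worst-case cost for restricted layouts, such as planar diagrams. Our removal of feedback relies on least fixpoints of functions, so it does not cover loops of nondeterministic or non-input-receptive blocks~\cite{PT}. It would also be useful to add Theorem~\ref{thm:main} to the Isabelle development of~\cite{PDT}, so that a new strategy could be verified by checking one of its two conditions.

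\begin{thebibliography}{99}
\bibitem{BEST} T.~van Aardenne-Ehrenfest and N.~G. de Bruijn. Circuits and trees in oriented linear graphs. \emph{Simon Stevin}, 28, 1951.
\bibitem{Bekic} H.~Beki\'c. Definable operations in general algebras, and the theory of automata and flowcharts. In \emph{Programming Languages and Their Definition}, LNCS 177, 1984.
\bibitem{DPT} I.~Dragomir, V.~Preoteasa, and S.~Tripakis. Compositional semantics and analysis of hierarchical block diagrams. In \emph{SPIN}, 2016.
\bibitem{EL} S.~A. Edwards and E.~A. Lee. The semantics and execution of a synchronous block-diagram language. \emph{Sci. Comput. Program.}, 48:21--42, 2003.
\bibitem{Eppstein} D.~Eppstein. Lower bounds for non-adaptive shortest path relaxation. arXiv:2305.09230, 2023.
\bibitem{FHW} S.~Fortune, J.~Hopcroft, and J.~Wyllie. The directed subgraph homeomorphism problem. \emph{Theoret. Comput. Sci.}, 10, 1980.
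\bibitem{Friedman} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.}, 195, 2008.
\bibitem{GK} D.~R. Ghica and G.~Kaye. Rewriting modulo traced comonoid structure. \emph{Log. Methods Comput. Sci.}, 22(1), 2026. arXiv:2302.09631.
\bibitem{GKS} D.~R. Ghica, G.~Kaye, and D.~Sprunger. A complete theory of sequential digital circuits: denotational, operational and algebraic semantics. arXiv:2201.10456.
\bibitem{Hasegawa} M.~Hasegawa. \emph{Models of Sharing Graphs}. Springer, 1999.
\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43, 2006.
\bibitem{HK} J.~Hu and L.~Kozma. Non-adaptive Bellman-Ford: Yen's improvement is optimal. arXiv:2402.10343.
\bibitem{JSV} A.~Joyal, R.~Street, and D.~Verity. Traced monoidal categories. \emph{Math. Proc. Cambridge Philos. Soc.}, 119, 1996.
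\bibitem{KK} D.~J. Kleitman and D.~J. Kwiatkowski. A lower bound on the length of a sequence containing all permutations as subsequences. \emph{J. Combin. Theory Ser. A}, 21, 1976.
\bibitem{KL} V.~Kuncak and K.~R.~M. Leino. On computing the fixpoint of a set of boolean equations. arXiv:cs/0408045, 2004.
\bibitem{Malik} S.~Malik. Analysis of cyclic combinational circuits. \emph{IEEE Trans. Computer-Aided Design}, 13(7), 1994.
\bibitem{Plump} D.~Plump. Term graph rewriting. In \emph{Handbook of Graph Grammars and Computing by Graph Transformation}, vol.~2, 1999.
\bibitem{PDT} V.~Preoteasa, I.~Dragomir, and S.~Tripakis. Mechanically proving determinacy of hierarchical block diagram translations. arXiv preprint, 2016.
\bibitem{PT} V.~Preoteasa and S.~Tripakis. Towards compositional feedback in non-deterministic and non-input-receptive systems. In \emph{LICS}, 2016.
\bibitem{Stefanescu} G.~\c{S}tef\u{a}nescu. \emph{Network Algebra}. Springer, 2000.
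\end{thebibliography}

\end{document}
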